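\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lip}{Lip}

\title{Almost sure relaxation to the Born rule\\ in weakly perturbed Bohmian mechanics}
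\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In de Broglie--Bohm mechanics the distribution of the configuration need not be $|\psi|^2$. Bohm proposed in 1953 that random external disturbances drive it to $|\psi|^2$. We prove this for two entangled subsystems, of any dimensions and with arbitrary smooth confining potentials, when the Hamiltonian of one of them is multiplied by a random function of time that may be arbitrarily close to $1$. For almost every wave function and almost every realization of the perturbation, every initial density relaxes to the Born density, and Valentini's coarse-grained $H$-function tends to zero. The result covers superpositions of sixteen modes in a square box or a planar oscillator. Without the perturbation, relaxation fails for an open set of these states.
\end{abstract}

\section{Introduction}

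For $j=1,2$, let $X_j\subset\R^{d_j}$ be a connected open set, with $d_j\ge1$, and let
\[
H_j=-\tfrac12\Delta_j+V_j,\qquad V_j\in\mathcal{C}^\infty(X_j;\R).
\]
We assume that $L^2(X_j)$ has an orthonormal basis $(\phi_{j,m})_{m\ge0}$ of real smooth functions with $H_j\phi_{j,m}=E_{j,m}\phi_{j,m}$, each lying in $H^1(X_j)\cap\mathcal{C}_0(X_j)$. Here $\mathcal{C}_0$ denotes the continuous functions vanishing at the boundary and at infinity. This holds if $X_j=\R^{d_j}$ and $V_j\to\infty$ at infinity, or if $X_j$ is a bounded Lipschitz domain and $V_j$ is bounded. Each subsystem may thus consist of many interacting particles. We put $X=X_1\times X_2$ and $D=d_1+d_2$, and write $\phi_k=\phi_{1,k_1}\otimes\phi_{2,k_2}$ for $k\in\mathbf{N}_0^2$.

We study the Schr\"odinger equation
\begin{equation}\label{eq:schr}
\ii\partial_t\psi_t=(N(t)H_1+H_2)\psi_t,
\end{equation}
where $N$ is a scalar function of time, which can be thought of as the rate of the clock of the first subsystem. The Bohmian configuration $q=(q_1,q_2)$ moves with the probability current of \eqref{eq:schr} divided by $|\psi_t|^2$, that is,
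\begin{equation}\label{eq:guide}
\dot q_1=N(t)\Im\frac{\nabla_1\psi_t}{\psi_t}(q),\qquad
\dot q_2=\Im\frac{\nabla_2\psi_t}{\psi_t}(q).
\end{equation}
If $q(0)$ has density $\rho_0$, we denote the density of $q(t)$ by $\rho_t$. (Almost every trajectory is global; see Lemma~\ref{lem:flow}.) The ratio $\rho_t/|\psi_t|^2$ is constant along trajectories, so the Born rule $\rho_t=|\psi_t|^2$ can emerge only in a weak sense. We say that the system \emph{relaxes} if
\begin{equation}\label{eq:relax}
\lim_{t\to\infty}\int_X h(x)\big(\rho_t(x)-|\psi_t(x)|^2\big)\,\dif x=0
\end{equation}
for every probability density $\rho_0$ and every $h\in L^\infty(X)$. Given a finite or countable measurable partition $(C_i)$ of $X$, the coarse-grained $H$-function is
\[
\overline H(t)=\sum_i\Big(\int_{C_i}\rho_t\Big)\log\frac{\int_{C_i}\rho_t}{\int_{C_i}|\psi_t|^2}.
\]

The function $N$ will be a sequence of independent pulses. Let $T_1,T_2,\ldots$ be i.i.d., positive and bounded, with a law that dominates a positive multiple of Lebesgue measure on some interval $(0,T_0)$. Let $\eta_1,\eta_2,\ldots$ be i.i.d.\ uniformly bounded elements of $\mathcal{C}([0,1];\R)$, independent of $(T_n)$, such that $\int_0^1\eta_1$ is not almost surely constant. Fix an integer $p\ge0$, put $t_n=T_1+\cdots+T_n$, and define
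\begin{equation}\label{eq:noise}
N(t_{n-1}+sT_n)=1+T_n^p\,\eta_n(s),\qquad 0\le s<1.
\end{equation}
The simplest example is $p=0$ and $\eta_n\equiv\pm\eps$, with $\eps>0$ as small as we like.

The initial wave function will be a typical superposition of the modes in a finite or infinite set $\Lambda\subset\mathbf{N}_0^2$. Choose weights $\sigma_k>0$ decaying fast enough that
\begin{equation}\label{eq:summable}
\sum_{k\in\Lambda}\sigma_k\Big(1+|E_{1,k_1}|+|E_{2,k_2}|+\|\phi_k\|_{L^\infty}+\|\nabla\phi_k\|_{L^2}+\|\phi_k\|_{\mathcal{C}^m(\mathcal{K})}\Big)<\infty
\end{equation}
for all $m$ and all compact $\mathcal{K}\subset X$. Such weights exist by a diagonal argument. Let $\psi_0$ be the $L^2$ normalization of $\sum_{k\in\Lambda}\sigma_k\xi_k\phi_k$, where the $\xi_k$ are independent standard complex Gaussians, independent of $N$. When $\Lambda$ is finite, ``almost every $\psi_0$'' just refers to Lebesgue measure on the coefficients. We assume one of the following conditions.
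\begin{itemize}
\item[(R)] At each $x\in X$, the Taylor polynomials of order $2D+4d_1d_2+2$ of the functions $\phi_k$, $k\in\Lambda$, span all polynomials of at most that degree.
\item[(P)] We have $d_1=d_2=1$, each subsystem is either the box ($X_j=(0,\pi)$, $V_j=0$) or the oscillator ($X_j=\R$, $V_j=x_j^2/2$), with modes listed by increasing energy, and $\Lambda\supset\{0,1,2,3\}^2$.
\end{itemize}
Condition (R) always holds for $\Lambda=\mathbf{N}_0^2$. For boxes and oscillators of any dimension, it holds as soon as $\Lambda$ contains a certain finite set; see Remark~\ref{rem:rich}. Our main result is the following.

\begin{thm}\label{thm:main}
Assume \textup{(R)} or \textup{(P)}. For almost every $\psi_0$ and almost every realization of $N$, the system \eqref{eq:schr}--\eqref{eq:guide} relaxes. On the same event,
\begin{equation}\label{eq:Htozero}
\lim_{t\to\infty}\overline H(t)=0
\end{equation}
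for every partition and every probability density $\rho_0$ with $\int\rho_0\log(\rho_0/|\psi_0|^2)<\infty$.
\end{thm}

There is no average over the noise in \eqref{eq:relax} or \eqref{eq:Htozero}. All members of the ensemble see the same $N$, the state stays pure, and the guidance law is the usual deterministic one. The occupation probabilities of the modes do not change in time.

If the first subsystem is an oscillator, the perturbation can be moved into the potential. Thus entanglement with a single weakly modulated oscillator is enough to bring an otherwise undisturbed system to equilibrium.

\begin{cor}\label{cor:potential}
Assume \textup{(R)} or \textup{(P)}, and let $X_1=\R$ and $V_1=x_1^2/2$. For every $\eps>0$ there is a smooth deterministic function $\omega$ with $\sup_t|\omega(t)-1|\le\eps$ such that the conclusions of Theorem~\ref{thm:main} hold, for almost every $\psi_0$, for the Bohmian dynamics of the Hamiltonian
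\begin{equation}\label{eq:modulated}
-\tfrac12\Delta+\tfrac12\omega(t)^2x_1^2+V_2(x_2).
\end{equation}
\end{cor}

The perturbation may be arbitrarily weak, but it cannot be removed.

\begin{prop}\label{prop:kam}
Assume \textup{(P)}, with two identical subsystems and $\Lambda$ finite, and take $N\equiv1$. Then relaxation fails for a nonempty open set of wave functions.
\end{prop}

Nor can ``almost every $\psi_0$'' be replaced by ``every $\psi_0$'': for a product state with $d_1=1$, the Born quantile of $q_1$ is conserved.

The problem of deriving the Born rule from the dynamics goes back to Bohm \cite{Boh53}, who argued that random collisions would bring a two-level molecule to equilibrium. Lacking a general argument, Bohm and Vigier \cite{BV54} added randomness to the motion of the particle itself. Weak noise in one-dimensional examples was considered in \cite{PMBV02}. Valentini \cite{Val91} proved that $\overline H(t)\le\overline H(0)$ for data without fine structure, but this inequality does not show that equilibrium is reached. Valentini and Westman \cite{VW05} observed the decay of $\overline H$ numerically for the sixteen modes of the square box that appear in (P). Many simulations followed, among them \cite{TRV12} and, for time-dependent Hamiltonians, \cite{LCP21}. Longer runs found a nonzero residue for some states \cite{ACV14}, as in Proposition~\ref{prop:kam}. Kandhadai and Valentini \cite{KV19} asked whether small perturbations cause relaxation over long times, and gave numerical evidence that small perturbations of the ground \emph{state} do not. Theorem~\ref{thm:main} gives a positive answer for persistent perturbations of the \emph{Hamiltonian} of the form \eqref{eq:schr}, including for almost all states near the ground state.

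The evidence for relaxation has remained mainly numerical; see the review \cite{Val24}. Drezet \cite{Dre21} obtained it in a special model, where repeated entanglement with an environment produces a Bernoulli map. We know of no earlier theorem giving \eqref{eq:relax} for typical wave functions under the deterministic guidance law. The typicality argument of D\"urr, Goldstein and Zangh\`\i\ \cite{DGZ92} addresses a different question, since it starts from the Born measure of a larger system. We do not obtain a rate of convergence, and we do not treat general random potentials, under which the wave function need not stay in a compact set.

\subsection{Proof strategy}

For a random flow, the second moment of a quenched observable is computed from two particles moving in the same realization. This underlies the almost sure mixing theorems of \cite{DKK04,BBP22,BCG23}, and the comparison of a quenched density with a stationary random density in \cite{DG22}. The mixing theorems use exponential ergodicity of the two-point motion, and \cite{DG22} uses molecular diffusion. Here there is no diffusion, the velocity blows up at the moving nodes of $\psi_t$, and $\psi_t$ itself need not have an absolutely continuous law on the set of states that it explores. We replace global ergodic estimates by a local argument in three steps.

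First, we give each subsystem its own time variable. The two resulting vector fields do not commute, which is a form of the known dependence of Bohmian trajectories on the synchronization of the subsystems \cite{BDGZ96}. In Section~\ref{sec:brackets} we show that for almost every state their brackets span all directions on a connected set of full measure, and generate all volume-preserving linear deformations at one point.

Second, in Section~\ref{sec:second} we deduce a Poincar\'e inequality for the two-point motion on a small box that \emph{includes the diagonal}. A resolvent estimate of the kind used by Kipnis and Varadhan \cite{KV86} (see also \cite{KLO12}) then shows that squared correlations of local mean-zero functions are summable in time. Summability gives almost sure convergence, and it needs no information on how long particles stay near the nodes.

This convergence holds only along the times when $\psi_t$ is close to a given state. In the third step, in Section~\ref{sec:proof}, we remove this restriction by using that $\psi_t$ can return from anywhere in bounded time.

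\section{Setup and preliminaries}\label{sec:setup}

The letters $c$ and $C$ denote positive constants whose values may vary. Let $\psi=\sum_{k\in\Lambda}c_k\phi_k$ be normalized, with all $c_k\ne0$, and suppose that \eqref{eq:summable} holds with $|c_k|$ in place of $\sigma_k$. Almost every $\psi_0$ is of this form. For $\tau\in\R^2$, define
\[
\tau\cdot\psi=\sum_{k\in\Lambda}\e^{-\ii(\tau_1E_{1,k_1}+\tau_2E_{2,k_2})}c_k\phi_k .
\]
The solution of \eqref{eq:schr} started from $\psi$ is $\psi_t=(\int_0^tN,t)\cdot\psi$. Let $\G\subset(\mathbf{S}^1)^\Lambda$ be the closure of this two-parameter group of phases. It is a compact metrizable abelian group. We call $\T=\G\psi$ the \emph{hull} of $\psi$, and give it the topology and the Haar probability measure $\dif\psi$ of $\G$.

By \eqref{eq:summable}, convergence in $\T$ implies convergence in $L^2(X)$, and also convergence of $(\tau,x)\mapsto(\tau\cdot\psi)(x)$ in $\mathcal{C}^\infty_{\mathrm{loc}}$, since $\ii\partial_{\tau_j}$ acts as $H_j$. The norms $\|H_j\psi\|_{L^2}$ and $\|\nabla\psi\|_{L^2}$ are bounded on $\T$. Moreover, every $\psi\in\T$ satisfies
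\begin{equation}\label{eq:envelope}
|\psi|\le M:=\sum_{k\in\Lambda}|c_k||\phi_k|\in L^2(X)\cap\mathcal{C}_0(X).
\end{equation}
We write $\mu_\psi(\dif x)=|\psi(x)|^2\dif x$.

\subsection{The flow}

Let $\Lip_\lambda$ be the set of $\lambda$-Lipschitz functions from $X$ to $[-1,1]$. The first part of the next lemma is the almost sure global existence theorem of \cite{BDGPZ95,TT05}. We repeat their argument because we need it uniformly on the hull.

\begin{lem}\label{lem:flow}
Let $S\ge1$, and let $a:[0,S]\to\R^2$ be piecewise continuous with $|a|\le S$. For $\psi\in\T$, put $\psi^s=(\int_0^sa)\cdot\psi$, and let $\varphi$ be the time-$S$ map of
\[
\dot x_j=a_j(s)\Im(\nabla_j\psi^s/\psi^s)(x),\qquad j=1,2.
\]
Then $\varphi$ is a diffeomorphism from an open set of full $\mu_\psi$-measure onto an open set of full $\mu_{\psi^S}$-measure, and it carries $\mu_\psi$ to $\mu_{\psi^S}$. For each $\eps>0$ there is $\lambda=\lambda(\T,S,\eps)$ such that, for every $h\in\Lip_1$, the function $h\circ\varphi$ agrees with an element of $\Lip_\lambda$ outside a set of $\mu_\psi$-measure at most $\eps$.
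\end{lem}

\begin{proof}
The continuity equation
\begin{equation}\label{eq:continuity}
\partial_s|\psi^s|^2+\sum_ja_j\nabla_j\cdot\Im(\overline{\psi^s}\nabla_j\psi^s)=0
\end{equation}
holds classically. Hence the local flow carries $\mu_\psi$, restricted to its domain, to $\mu_{\psi^s}$, restricted to its range. Along a trajectory,
\[
\Big|\frac{\dif}{\dif s}\log|\psi^s(x(s))|\Big|\le S\sum_j\Big(\frac{|H_j\psi^s|}{|\psi^s|}+\frac{|\nabla_j\psi^s|^2}{|\psi^s|^2}\Big)(x(s)).
\]
Therefore the total variation of $\log|\psi^s(x(s))|$ over the lifetime of the trajectory in $[0,S]$ has $\mu_\psi$-expectation at most $CS^2$.

For $\delta\in(0,1)$, let $\Gamma_\delta$ be the set of initial points for which $|\psi^s(x(s))|\ge\delta$ throughout this lifetime. These trajectories stay away from the nodes and in the compact set $\{M\ge\delta\}$, so they exist up to time $S$. Separating the initial points at which $|\psi|<\sqrt\delta$ and using Markov's inequality, we get
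\[
\mu_\psi(X\setminus\Gamma_\delta)\le\int_X\min(M^2,\delta)\,\dif x+\frac{CS^2}{\log(1/\delta)}.
\]
The right side tends to $0$ with $\delta$, which proves the first assertion.

Now fix $\delta$ so that the right side is at most $\eps$. There is $\delta'>0$, independent of $\psi$ and $a$, such that the velocity is uniformly Lipschitz within distance $\delta'$ of every trajectory from $\Gamma_\delta$. By Gr\"onwall's inequality, $|\varphi(x)-\varphi(x')|\le C|x-x'|$ for $x,x'\in\Gamma_\delta$ with $|x-x'|\le c$. Since $|h|\le1$, the restriction of $h\circ\varphi$ to $\Gamma_\delta$ is $\lambda$-Lipschitz with $\lambda=\max(C,2/c)$. It extends to an element of $\Lip_\lambda$.
\end{proof}

From now on $\rho_t$ denotes the transport of an arbitrary real $\rho_0\in L^1(X)$ that vanishes where the initial wave function does. Transport preserves the integral, the $L^1$ norm, and the bound $|\rho_t|\le|\psi_t|^2$. Define
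\[
[\rho]_\lambda=\sup_{h\in\Lip_\lambda}\int_Xh\rho .
\]
Lemma~\ref{lem:flow} also applies to the backward flow. Thus, given $S$ and $\eps$, there is a deterministic $\lambda$ such that
\begin{equation}\label{eq:stability}
[\rho_t]_1\le[\rho_{t'}]_\lambda+2\eps\qquad\text{whenever }|t-t'|\le S\text{ and }|\rho_t|\le|\psi_t|^2.
\end{equation}

\subsection{The two-point motion}

On $\T\times X\times X$ consider the probability measure
\[
\Pi(\dif\psi,\dif x,\dif y)=\dif\psi\,\mu_\psi(\dif x)\,\mu_\psi(\dif y).
\]
A pulse of duration $T$ and profile $\eta$ corresponds to $a(s)=T(1+T^p\eta(s),1)$, $s\in[0,1]$. It defines a map
\[
\Phi_{T,\eta}(\psi,x,y)=\Big(\big(\textstyle\int_0^1a\big)\cdot\psi,\ \varphi(x),\ \varphi(y)\Big).
\]
By Lemma~\ref{lem:flow} and the invariance of Haar measure, $\Phi_{T,\eta}$ is almost everywhere invertible and preserves $\Pi$. Hence $PF=\E[F\circ\Phi_{T_1,\eta_1}]$ defines a contraction on real $L^2(\Pi)$. Its Dirichlet form is
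\begin{equation}\label{eq:dirichlet}
\cE(F)=\E\|F\circ\Phi_{T_1,\eta_1}-F\|_{L^2(\Pi)}^2=2\langle F,F-PF\rangle .
\end{equation}

\section{The bracket condition}\label{sec:brackets}

On the open set $\cM_\psi=\{(\tau,x)\in\R^2\times X:(\tau\cdot\psi)(x)\ne0\}$, let $w$ be a local branch of $\log(\tau\cdot\psi)$, and define
\[
L_j=\partial_{\tau_j}+v_j\cdot\nabla_j,\qquad v_j=\Im\nabla_jw .
\]
These vector fields preserve $|\tau\cdot\psi|^2\dif\tau\,\dif x$. Their brackets of length at least two have no $\tau$-component. The restrictions of these brackets to $\tau=0$ therefore span a Lie algebra $\mathfrak g_\psi$ of vector fields on $\{\psi\neq0\}$ that preserve $\mu_\psi$. In particular, if $W\in\mathfrak g_\psi$ and $W(x)=0$, then the Jacobian matrix $\nabla W(x)$ is traceless. These matrices form a Lie subalgebra $\mathfrak h_\psi(x)$ of $\mathfrak{sl}_D(\R)$. Define the open set
\[
O_\psi=\big\{x\in X:\psi(x)\ne0\text{ and }\{W(x):W\in\mathfrak g_\psi\}=\R^D\big\}.
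\]
We call $\psi$ \emph{regular} if
\begin{itemize}
\item[(i)] $O_\psi$ is connected and $X\setminus O_\psi$ has Lebesgue measure zero;
\item[(ii)] $\mathfrak h_\psi(x_0)=\mathfrak{sl}_D(\R)$ for some $x_0\in O_\psi$.
\end{itemize}
The aim of this section is to prove the following.

\begin{prop}\label{prop:regular}
Under \textup{(R)} or \textup{(P)}, the wave function $\psi_0$ is almost surely regular.
\end{prop}

\begin{rem}\label{rem:rich}
Let $f\in\mathcal{C}_{\mathrm c}^\infty(X)$, and let $f_n$ be the partial sums of its expansion in the basis $(\phi_k)$. Then $(H_1+H_2)^mf_n\to(H_1+H_2)^mf$ in $L^2$ for all $m$, so $f_n\to f$ in $\mathcal{C}^\infty_{\mathrm{loc}}$ by interior elliptic regularity. Hence (R) holds for $\Lambda=\mathbf{N}_0^2$.

For the one-dimensional box and oscillator, the $m$th eigenfunction is the ground state times a polynomial of degree exactly $m$ in $\zeta(x)$, where $\zeta(x)=\cos x$ and $\zeta(x)=x$, respectively. Since $\zeta'\ne0$, the first $m+1$ eigenfunctions span all jets of order $m$ at each point. Taking products shows that finitely many modes suffice for (R) for boxes and oscillators of any dimension.
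\end{rem}

We begin with some observations used in both cases. The Schr\"odinger equations read
\begin{equation}\label{eq:w}
\partial_{\tau_j}w=\tfrac{\ii}{2}\big(\Delta_jw+\nabla_jw\cdot\nabla_jw\big)-\ii V_j .
\end{equation}
Put $Q_j=\frac12(\Delta_j\Re w+|\nabla_j\Re w|^2)$. The imaginary part of \eqref{eq:w} is $\partial_{\tau_j}\Im w=Q_j-\frac12|v_j|^2-V_j$. Since $(v_1\cdot\nabla_1)v_2=\frac12\nabla_2|v_1|^2$, it follows that $L_1v_2=\nabla_2Q_1$, and symmetrically $L_2v_1=\nabla_1Q_2$. Thus
\begin{equation}\label{eq:Y}
Y:=[L_1,L_2]=(-\nabla_1Q_2,\ \nabla_2Q_1).
\end{equation}
By \eqref{eq:w}, every bracket is a polynomial in the real and imaginary parts of spatial derivatives of $w$, with coefficients depending on $x$. The normalization of $\psi_0$ plays no role, and we drop it in this section. We will use two standard facts.

\emph{Fact 1.} Fix $x$. A finite jet of $\psi_0$ at $x$ is a nondegenerate Gaussian vector in the complex span of the corresponding jets of the $\phi_k$, $k\in\Lambda$. So a rational function of its real and imaginary parts, if defined and nonzero at one point of this span, is almost surely defined and nonzero.

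\emph{Fact 2.} Condition on all but $n$ of the coefficients, and let $B\subset X$ be open. Suppose that the set of $(c,x)\in\mathbf{C}^n\times B$ with $x\notin O_\psi$ is covered by finitely many submanifolds of real codimension at least two. By Sard's theorem applied to the projection on $c$, for almost every $c$ the set $B\setminus O_\psi$ is covered in the same way. If $X$ is a countable union of such sets $B$, then (i) holds almost surely. Indeed, $X\setminus O_\psi$ is then relatively closed and has zero $(D-1)$-dimensional Hausdorff measure. Its projections on hyperplanes are null, so it disconnects no ball, and hence does not disconnect $X$.

\subsection{General subsystems}

\begin{proof}[Proof of Proposition~\ref{prop:regular} under \textup{(R)}]
\emph{Step 1: a triangular family of brackets.} Let $W_m=\ad_{L_1}^mY$. We claim that
\begin{equation}\label{eq:Wm}
W_m=2^{-m-1}\mathcal{D}_m\Re(\ii^mw)+R_m,\qquad
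\mathcal{D}_mu=\big(-\nabla_1\Delta_1^m\Delta_2u,\ \nabla_2\Delta_1^{m+1}u\big),
\end{equation}
where $R_m$ involves only derivatives of $w$ of order at most $2m+2$. For $m=0$ this is \eqref{eq:Y}. The bracket with $L_1$ raises the order by two through the linear term of \eqref{eq:w}, and by at most one through all other terms. This gives the induction step.

If $y$ is a coordinate of $X_1$ and $z$ is a coordinate of $X_2$, then up to nonzero constant factors the operator $\mathcal{D}_m$ maps
\begin{equation}\label{eq:monomials}
y^{2m+1}z^2\mapsto\partial_y,\qquad y^{2m+2}z\mapsto\partial_z,\qquad
y^{2m+1}z^3\mapsto z\partial_y,\qquad y^{2m+3}z\mapsto y\partial_z .
\end{equation}
Hence the derivatives of $w$ at $x$ of order $2m+3$ control $W_m(x)$ through a surjective linear map. They do not affect $W_l(x)$ or $\nabla W_l(x)$ for $l<m$.

\emph{Step 2: proof of \textup{(i)}.} Each point of $X$ has a neighborhood $B$ on which a fixed finite set of modes spans the jets in (R). Condition on the other coefficients. The equation $\psi(x)=0$ defines a submanifold of codimension two. On its complement, Step~1 shows that
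\[
(c,x)\mapsto\big(W_0(x),\ldots,W_D(x)\big)\in\R^{D\times(D+1)}
\]
is a submersion. The matrices of rank less than $D$ form finitely many submanifolds of codimension at least two, so Fact~2 applies.

\emph{Step 3: proof of \textup{(ii)}.} Fix $x_0$. When $W_0(x_0),\ldots,W_{D-1}(x_0)$ form a basis, we can subtract a constant linear combination of these fields from each $W_m$ with $D\le m<D+2d_1d_2$ to obtain a field vanishing at $x_0$. Its Jacobian $J_m\in\mathfrak h_\psi(x_0)$ is a rational function of the jet of $\psi$ of order $2D+4d_1d_2+2$. These matrices generate $\mathfrak{sl}_D(\R)$ exactly when some determinant formed from their iterated commutators is nonzero. By Fact~1, it suffices to find one jet for which this happens.

Choose the derivatives of $w$ in increasing order. First make $W_0(x_0),\ldots,W_{D-1}(x_0)$ a basis. For each subsequent $m$, choose those of order $2m+3$ so that $W_m(x_0)=0$. Then let the homogeneous part of $\Re(\ii^mw)$ of degree $2m+4$ be a large multiple of one of the last two monomials in \eqref{eq:monomials}, centered at $x_0$. In this way we can make suitable multiples of the $J_m$ as close as we wish to the $2d_1d_2$ elementary matrices of the fields $z\partial_y$ and $y\partial_z$. These matrices generate $\mathfrak{sl}_D(\R)$, and generating is an open condition among tuples of traceless matrices.
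\end{proof}

\subsection{Sixteen modes in the plane}

\begin{proof}[Proof of Proposition~\ref{prop:regular} under \textup{(P)}]
\emph{Step 1: proof of \textup{(i)}.} Condition on the coefficients outside $\{0,1,2,3\}^2$. Write $w_{mn}=\partial_1^m\partial_2^nw$, $Y'=[L_1,Y]$ and $Y''=[L_2,Y]$. By \eqref{eq:w} and \eqref{eq:Y}, the components of these fields involve only those $w_{mn}$ for which $(m,n)$ is bounded coordinatewise as follows:
\[
\begin{array}{c|cccccc}
\text{component}&Y_1&Y_2&Y'_1&Y'_2&Y''_1&Y''_2\\\hline
(m,n)\le&(1,2)&(2,1)&(3,2)&(4,1)&(1,4)&(2,3)
\end{array}
\]
In $Y_1$, $Y_2$, $Y_1'$ and $Y_2''$, the extreme derivative appears only through the terms $-\frac12\Re w_{12}$, $\frac12\Re w_{21}$, $\frac14\Im w_{32}$ and $-\frac14\Im w_{23}$, respectively.

Fix $x$ with $\psi(x)\ne0$, and let $m,n\le3$. By Remark~\ref{rem:rich}, the span of the sixteen modes contains a product of a function vanishing to order exactly $m$ at $x_1$ and one vanishing to order exactly $n$ at $x_2$. Varying $\psi$ by a complex multiple of this product changes $w_{mn}(x)$ in any prescribed direction. It leaves $w_{m'n'}(x)$ unchanged unless $m'\ge m$ and $n'\ge n$. Hence, among the six components, we can vary $Y_1'$ alone or $Y_2''$ alone. We can also vary either of $Y_1,Y_2$ while keeping the other fixed.

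If $Y,Y',Y''$ do not span $\R^2$ at $x$, then one of the following holds:
\begin{gather*}
Y_1=Y_2=0;\qquad Y_1=Y_1'=0;\qquad Y_2=Y_2''=0;\\
Y_1Y_2\ne0\quad\text{and}\quad\det(Y,Y')=\det(Y,Y'')=0.
\end{gather*}
By the previous paragraph, each case consists of two equations with independent differentials. The same is true of $\psi(x)=0$. Fact~2 gives (i).

\emph{Step 2: proof of \textup{(ii)}.} Fix $x_0$. It suffices to show that the $1$-jets at $x_0$ of the elements of $\mathfrak g_\psi$ span a space of dimension at least five, because that dimension equals $\dim\{W(x_0):W\in\mathfrak g_\psi\}+\dim\mathfrak h_\psi(x_0)\le2+3$. By Fact~1, one example is enough.

Write $u_m=\phi_{1,m}/\phi_{1,0}$, $\alpha_m=E_{1,m}-E_{1,0}$ and $\kappa_m=\phi_{1,0}^2u_m'$, so that $\kappa_m'=-2\alpha_m\phi_{1,0}^2u_m$. Use tildes for the same objects in the second subsystem. Consider
\[
\psi=\phi_{(0,0)}\Big(1+\delta\sum_{m,n=1}^3u_m\otimes\tilde u_n\Big).
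\]
Near $(0,x_0)$ we have $L_j=\partial_{\tau_j}+O(\delta)$, and \eqref{eq:Y} gives
\[
Y=\delta\sum_{m,n=1}^3\cos(\alpha_m\tau_1+\tilde\alpha_n\tau_2)\,Z_{mn}+O(\delta^2),
\]
with errors in $\mathcal{C}^\infty$, where
\[
Z_{mn}=\big(\tilde\alpha_nu_m'\tilde u_n,\ -\alpha_mu_m\tilde u_n'\big)=\tfrac12\phi_{(0,0)}^{-2}\,(-\partial_2,\partial_1)(\kappa_m\otimes\tilde\kappa_n).
\]
Therefore, at $\tau=0$ and for $l,l'\in\{0,1,2\}$,
\begin{equation}\label{eq:vandermonde}
\delta^{-1}\ad_{L_1}^{2l}\ad_{L_2}^{2l'}Y=\sum_{m,n=1}^3(-\alpha_m^2)^l(-\tilde\alpha_n^2)^{l'}Z_{mn}+O(\delta).
\end{equation}
The coefficient matrix is a tensor product of two invertible Vandermonde matrices. The function $\kappa_m$ is $\phi_{1,0}^2\zeta'$ times a polynomial of degree $m-1$ in $\zeta$. So the nine functions $\kappa_m\otimes\tilde\kappa_n$ span all $2$-jets at $x_0$, and the $1$-jets of the $Z_{mn}$ span a space of dimension five. For small $\delta\ne0$, the $1$-jets of the nine brackets in \eqref{eq:vandermonde} thus have rank at least five.
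\end{proof}

\section{The second-moment bound}\label{sec:second}

Let $A\subset\T$ be open and let $B$ be an open ball with closure in $X$. We call the pair $(A,B)$ \emph{admissible} if $|\psi(x)|$ is bounded away from zero on $A\times B$ and there is $C<\infty$ such that
\begin{equation}\label{eq:poincare}
I_{A,B}(F):=\int_A\,\inf_{\gamma\in\R}\int_{B\times B}|F(\psi,x,y)-\gamma|\,\dif x\,\dif y\,\dif\psi\le C\,\cE(F)^{1/2}
\end{equation}
for all $F\in L^2(\Pi)$. Shrinking $A$ and $B$ preserves admissibility.

\begin{prop}\label{prop:poincare}
If $\psi_*\in\T$ is regular and $x_*\in O_{\psi_*}$, then there is an admissible pair $(A,B)$ with $\psi_*\in A$ and $x_*\in B$.
\end{prop}

We need a version of the Chow--Rashevskii theorem for pulses. The proof follows that of the orbit theorem \cite{Sus73}; bracket conditions are used in a similar way for randomly switched flows in \cite{BH12}. Fix two profiles $\eta,\eta'$ with different integrals. Let $L_1,L_2$ be smooth vector fields on any manifold. We also write $\Phi_{T,\eta}$ for the locally defined time-one map of the time-dependent field
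\[
T(L_1+L_2)+T^{p+1}\eta(s)L_1 .
\]
A \emph{word} of length $\ell$ is a family of compositions $\Omega_\theta$, indexed by $\theta\in(0,T_0)^\ell$, whose $i$th factor is a fixed one of $\Phi_{\theta_i,\eta}^{\pm1}$ and $\Phi_{\theta_i,\eta'}^{\pm1}$. Two points are \emph{equivalent} if some $\Omega_\theta$ maps one to the other.

\begin{lem}\label{lem:chow}
Suppose that $L_1$, $L_2$ and their brackets span the tangent space at $z$. Then there are a word $\Omega$ and a parameter $\theta^\circ$ such that $\Omega_{\theta^\circ}(z)=z$ and $\theta\mapsto\Omega_\theta(z)$ is a submersion at $\theta^\circ$. Consequently, any connected set of such points $z$ lies in one equivalence class.
\end{lem}

\begin{proof}
For each point $z$, let $\mathcal{V}_z$ be the span of the vectors $(\nabla\Omega_\theta(z))^{-1}\partial_{\theta_i}\Omega_\theta(z)$, over all words and all parameters for which they are defined. Concatenating words shows that
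\begin{equation}\label{eq:invariant}
(\nabla\Omega_\theta(z))^{-1}\mathcal{V}_{\Omega_\theta(z)}\subset\mathcal{V}_z .
\end{equation}
The pulse maps are smooth in $(T,z)$ up to $T=0$. In local coordinates,
\[
\Phi_{T,\eta}=\mathrm{id}+T\big(L_1+L_2+\one_{p=0}(\textstyle\int\eta)L_1\big)+O(T^2)
\]
and
\[
\Phi_{T,\eta'}^{-1}\circ\Phi_{T,\eta}=\mathrm{id}+T^{p+1}\big(\textstyle\int\eta-\int\eta'\big)L_1+O(T^{p+2}).
\]
Both families have the form $\Theta_T=\mathrm{id}+T^mU+O(T^{m+1})$, and the two fields $U$ have the same linear span as $L_1,L_2$. Letting $T\downarrow0$ in $T^{1-m}(\nabla\Theta_T)^{-1}\partial_T\Theta_T$ gives $U(z)\in\mathcal{V}_z$ for all $z$. If a smooth field $W$ satisfies $W(z)\in\mathcal{V}_z$ for all $z$, then so does
\[
[U,W]=\lim_{T\downarrow0}T^{-m}(\Theta_T^*W-W),
\]
by \eqref{eq:invariant}. Thus $\mathcal{V}_z$ contains the values of all brackets.

At the given point, choose a basis of the tangent space from the vectors defining $\mathcal{V}_z$. A vector coming from $\Omega$ at the parameter $\theta'$ is a $\theta$-derivative of $\Omega_{\theta'}^{-1}\circ\Omega_\theta(z)$ at $\theta=\theta'$, where this map is the identity near $z$. Concatenating these loops gives the required word. In particular, the equivalence class of $z$ contains a neighborhood of $z$, which implies the last assertion.
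\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
In the first three steps we fix profiles $\eta,\eta'$ with different integrals.

\emph{Step 1: the tangent motion.} Lift $L_1,L_2$ to $\cM_{\psi_*}\times(\R^D\setminus\{0\})$ by letting the last variable $u$ evolve under the spatial derivative of the flow. Lifting commutes with brackets, and $W\in\mathfrak g_{\psi_*}$ lifts to $(0,W(x),\nabla W(x)u)$. Let $x_0$ be as in (ii). Since $D\ge2$, we have $\mathfrak{sl}_D(\R)u=\R^D$ for all $u\ne0$, and $\R^D\setminus\{0\}$ is connected. So the lifted fields satisfy the hypothesis of Lemma~\ref{lem:chow} at every $(0,x_0,u)$, and all of these points are equivalent to a fixed one, $z_0=(0,x_0,u_0)$.

By (i) and the same lemma, $(0,x_*)$ and $(0,x_0)$ are equivalent in $\cM_{\psi_*}$. Lifting the word that joins them, and appending the submersive loop at $z_0$, we conclude the following. For each $u\ne0$, some word maps $(0,x_*,u)$ to $z_0$ at a parameter where it is a submersion in $\theta$.

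\emph{Step 2: a pointwise inequality.} For $\psi\in\T$, write the action of a word on $\cM_\psi$ as $\Omega_\theta(0,x)=(\tau_\theta,\varphi_\theta^\psi(x))$. For $r>0$, define
\[
\Xi(\theta;\psi,x,u,r)=\Big(\tau_\theta,\ \varphi^\psi_\theta(x),\ \frac{\varphi^\psi_\theta(x+ru)-\varphi^\psi_\theta(x)}{r}\Big).
\]
For small $r$ the last entry equals $\int_0^1\nabla\varphi_\theta^\psi(x+sru)u\,\dif s$. Hence $\Xi$ and $\nabla_\theta\Xi$ extend continuously to $r=0$, where they describe the tangent motion.

We apply the inverse function theorem with parameters to the submersions of Step~1, and use the compactness of $\{1/4\le|u|\le1\}$. This gives a finite set $\mathcal{W}$ of words, a neighborhood $A$ of $\psi_*$, a ball $\mathcal{B}$ around $z_0$, and $r_0,c>0$ with the following property. Whenever
\[
\psi\in A,\qquad|x-x_*|<r_0,\qquad 1/4\le|u|\le1,\qquad0<r\le r_0,
\]
there is a word in $\mathcal{W}$ for which the image of $\dif\theta$ under $\Xi$ dominates $c$ times Lebesgue measure on $\mathcal{B}$. We may also assume that $|\psi(x)|\ge c$ for $\psi\in A$ and $|x-x_*|\le2r_0$.

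Take a finite Borel representative of $F\in L^2(\Pi)$, and put
\[
e(\psi,x,y)=\sum_{\Omega\in\mathcal{W}}\int\big|F(\tau_\theta\cdot\psi,\varphi_\theta^\psi(x),\varphi_\theta^\psi(y))-F(\psi,x,y)\big|\,\dif\theta,
\]
where the integrand is zero if it is undefined. With $\psi,x,u,r$ as above,
\[
c\int_{\mathcal{B}}\big|F(\tau\cdot\psi,x',x'+ru')-F(\psi,x,x+ru)\big|\,\dif\tau\,\dif x'\,\dif u'\le e(\psi,x,x+ru).
\]
The first term in the integrand does not depend on $x$ or $u$. Define the shells
\[
S_i=\{(x,y):|x-x_*|<r_0,\ 2^{-i-1}r_0<|y-x|\le2^{-i}r_0\},\qquad i\ge0.
\]
Taking $r=2^{-i}r_0$ and using the triangle inequality, we obtain
\begin{equation}\label{eq:pointwise}
|F(\psi,z)-F(\psi,z')|\le C\big(e(\psi,z)+e(\psi,z')\big),\qquad\psi\in A,\quad z,z'\in S_i\cup S_{i+1},
\end{equation}
with $C$ independent of $i$ and $F$.

\emph{Step 3: summing over the shells.} We now use a chaining argument, as one does for Haj\l asz gradients \cite{Haj96}. Fix $\psi\in A$ for which $e(\psi,\cdot)$ is integrable on $\bigcup_iS_i$. Let $F_i$ and $e_i$ be the averages of $F(\psi,\cdot)$ and $e(\psi,\cdot)$ over $S_i$. By \eqref{eq:pointwise},
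\[
\int_{S_i}|F-F_i|\le C|S_i|e_i,\qquad|F_{i+1}-F_i|\le C(e_i+e_{i+1}).
\]
Let $B$ be the ball of radius $r_0/2$ around $x_*$. The shells cover $B\times B$ up to a null set, and $|S_i|=2^{-iD}|S_0|$. Therefore
\[
\int_{B\times B}|F-F_0|\le C\sum_{i\ge0}|S_i|\sum_{l\le i}e_l\le C\sum_{l\ge0}|S_l|e_l .
\]
Integrating over $A$ and using $|\psi|\ge c$ gives $I_{A,B}(F)\le C\int e\,\dif\Pi$.

Each factor of a word preserves $\Pi$, and $\|F\circ\Phi^{-1}-F\|_{L^1(\Pi)}=\|F\circ\Phi-F\|_{L^1(\Pi)}$ for each pulse $\Phi$. Telescoping along the words, we arrive at
\begin{equation}\label{eq:fixedprofiles}
I_{A,B}(F)\le C\big(d_\eta(F)+d_{\eta'}(F)\big),\qquad
d_\eta(F):=\int_0^{T_0}\|F\circ\Phi_{T,\eta}-F\|_{L^1(\Pi)}\,\dif T.
\end{equation}

\emph{Step 4: averaging over the profiles.} Let $\eta,\eta'$ now be independent copies of $\eta_1$. Their integrals differ with positive probability. For each such pair, there is an integer $K$ such that \eqref{eq:fixedprofiles} holds for all $F$ with $C=K$, and with $A$ and $B$ the balls of radius $1/K$ around $\psi_*$ and $x_*$. Hence a single $K$ works on a set of pairs of outer probability $c_0>0$. Enlarging $K$, we may assume that $|\psi|$ is bounded away from zero on $A\times B$.

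For each fixed $F$, inequality \eqref{eq:fixedprofiles} is then a measurable event of probability at least $c_0$. So $c_0I_{A,B}(F)\le2K\,\E d_\eta(F)$. Finally, $\E d_\eta(F)\le C\cE(F)^{1/2}$ by the assumption on the law of $T_1$ and the Cauchy--Schwarz inequality.
\end{proof}

We can now prove that local correlations are square-summable. We write $\E_\psi$ for the expectation over $N$ when the initial wave function is $\psi$.

\begin{prop}\label{prop:summable}
Let $(A,B)$ and $(A',B')$ be admissible. Let $g$ and $g'$ be bounded real functions with Lebesgue integral zero, vanishing outside $B$ and $B'$, respectively. If $\rho_t$ is the transport of $\rho_0=g'$, then
\begin{equation}\label{eq:sumsquares}
\int_{A'}\E_\psi\sum_{n\ge0}\one_A(\psi_{t_n})\Big(\int_Xg\,\frac{\rho_{t_n}}{|\psi_{t_n}|^2}\,\dif x\Big)^2\dif\psi<\infty .
\end{equation}
\end{prop}

\begin{proof}
Define the bounded function
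\[
G(\psi,x,y)=\one_A(\psi)\frac{g(x)g(y)}{|\psi(x)|^2|\psi(y)|^2},
\]
and define $G'$ in the same way from $A'$ and $g'$. Writing the square as a double integral, we see that the $n$th term of \eqref{eq:sumsquares} is $\langle P^nG,G'\rangle$. Since $g$ has integral zero, we may subtract from $F$ any function of $\psi$ in
\[
\langle F,G\rangle=\int_A\int_{B\times B}F(\psi,x,y)g(x)g(y)\,\dif x\,\dif y\,\dif\psi .
\]
So \eqref{eq:poincare} gives a constant $C$ such that
\begin{equation}\label{eq:Hminus}
|\langle F,G\rangle|+|\langle F,G'\rangle|\le C\cE(F)^{1/2},\qquad F\in L^2(\Pi).
\end{equation}

For $0<\beta<1$, let $F_\beta=\sum_{n\ge0}\beta^nP^nG$. Then $G=(1-\beta)F_\beta+\beta(F_\beta-PF_\beta)$. By \eqref{eq:dirichlet} and \eqref{eq:Hminus},
\[
\tfrac\beta2\,\cE(F_\beta)\le\langle F_\beta,G\rangle\le C\cE(F_\beta)^{1/2},
\]
so $\cE(F_\beta)^{1/2}\le2C/\beta$. A second use of \eqref{eq:Hminus} yields
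\[
\sum_{n\ge0}\beta^n\langle P^nG,G'\rangle=\langle F_\beta,G'\rangle\le2C^2/\beta .
\]
The terms are nonnegative, and we let $\beta\uparrow1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the wave function returns to every open subset of its hull.

\begin{lem}\label{lem:return}
For each nonempty open $A\subset\T$, there are $\ell\in\mathbf{N}$ and $c>0$ such that, from every initial $\psi\in\T$, one of $\psi_{t_1},\ldots,\psi_{t_\ell}$ lies in $A$ with probability at least $c$.
\end{lem}

\begin{proof}
The sequence $(\psi_{t_n})$ is a random walk on $\G$. The closed semigroup generated by the support of its step is a subgroup, because $\G$ is compact. The preimage of this subgroup in $\R^2$ contains the curves $T\mapsto(T+bT^{p+1},T)$, $0\le T\le T_0$, for two different values of $b$. Taking differences shows that it contains the first axis, and it then contains all of $\R^2$. So the semigroup is $\G$.

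Thus from each $\psi$ the walk is in $A$ with positive probability at some time $n\ge1$. For fixed $n$, this probability is lower semicontinuous in $\psi$. The claim follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The law of $\psi_0$ is invariant under $\G$. By Proposition~\ref{prop:regular} and Fubini's theorem, it is enough to fix a hull $\T$ in which almost every element is regular, and to prove that almost every initial $\psi\in\T$ relaxes almost surely.

\emph{Step 1: local convergence.} Consider the admissible pairs $(A,B)$ in which $A$ belongs to a fixed countable base of $\T$ and $B$ has rational center and radius. For each $B$, fix a countable family of bounded mean-zero functions that is dense among the mean-zero functions in $L^1(B)$. By Proposition~\ref{prop:summable}, for almost every $\psi$ we have, almost surely,
\begin{equation}\label{eq:local}
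\lim_{n\to\infty}\one_A(\psi_{t_n})\int_Xg\,\frac{\rho_{t_n}}{|\psi_{t_n}|^2}\,\dif x=0
\end{equation}
for all of these $A,B,g$, and for all $\rho_0=g'$ associated with a pair $(A',B')$ such that $\psi\in A'$. Fix such a $\psi$ that is also regular.

By Proposition~\ref{prop:poincare}, the balls $B'$ that occur cover $O_\psi$. A function in $L^\infty(X)$ that annihilates all the $g'$ is constant on each of these balls, and so is constant by (i). Hence the $g'$ span a dense subspace of the mean-zero functions in $L^1(X)$. Transport is an $L^1$ isometry, and $g/|\psi_{t_n}|^2$ is uniformly bounded when $\psi_{t_n}\in A$. So \eqref{eq:local} holds for every $\rho_0\in L^1(X)$ with integral zero.

In the next two steps we fix such a $\rho_0$ with $|\rho_0|\le|\psi|^2$, and write $\rho_{t_n}=f_n|\psi_{t_n}|^2$ with $|f_n|\le1$. Then \eqref{eq:local} extends to all mean-zero $g\in L^1(B)$.

\emph{Step 2: the return times.} Let $\eps\in(0,1)$. By (i) and Proposition~\ref{prop:poincare}, we can choose finitely many of our pairs $(A_i,B_i)$, with $\psi\in A_i$, such that $U=\bigcup_iB_i$ is connected and $\mu_\psi(U)>1-\eps$. Define the open neighborhood
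\[
A=\Big\{\psi'\in\bigcap_iA_i:\mu_{\psi'}(U)>1-\eps\Big\}
\]
of $\psi$. We claim that for every $\lambda$,
\begin{equation}\label{eq:returns}
\limsup_{n\to\infty}\one_A(\psi_{t_n})[\rho_{t_n}]_\lambda\le2\eps .
\end{equation}

Take any sequence $n\to\infty$ with $\psi_{t_n}\in A$, and any $h_n\in\Lip_\lambda$. Along a subsequence, $\psi_{t_n}\to\psi'$ in $\T$, $f_n\to f$ weakly-$*$ in $L^\infty$, and $h_n\to h$ locally uniformly. By \eqref{eq:local}, $f$ is constant on each $B_i$, and hence on $U$. By \eqref{eq:envelope}, $\int f\,\dif\mu_{\psi'}=\lim\int\rho_{t_n}=0$. Since $\mu_{\psi'}(X\setminus U)\le\eps$, it follows that
\[
\int_U|f|\,\dif\mu_{\psi'}=\Big|\int_{X\setminus U}f\,\dif\mu_{\psi'}\Big|\le\eps .
\]
Using \eqref{eq:envelope} again, we get $\lim\int h_n\rho_{t_n}=\int hf\,\dif\mu_{\psi'}\le2\eps$. This proves \eqref{eq:returns}.

\emph{Step 3: all times.} Take $\ell$ and $c$ from Lemma~\ref{lem:return}, and define the events
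\[
\mathcal{U}_n=\Big\{\sup_{t_{n-1}\le t\le t_n}[\rho_t]_1>5\eps\Big\},\qquad
\mathcal{R}_n=\mathcal{U}_n\cap\{\psi_{t_m}\in A\text{ for some }n<m\le n+\ell\}.
\]
The durations $T_n$ are bounded. So by \eqref{eq:stability} there is a deterministic $\lambda$ such that $[\rho_{t_m}]_\lambda>3\eps$ on $\mathcal{R}_n$, for the index $m$ in its definition. By \eqref{eq:returns}, almost surely only finitely many $\mathcal{R}_n$ occur.

Let $\mathcal{F}_n$ be the $\sigma$-algebra generated by the first $n$ pulses. For $n\ge n_0$, Lemma~\ref{lem:return} gives
\[
c\,\one_{\mathcal{U}_n}\le\mathbf{P}\Big(\bigcup_{m\ge n_0}\mathcal{R}_m\,\Big|\,\mathcal{F}_n\Big).
\]
By L\'evy's zero--one law, the right side converges to the indicator of the union, which is zero for some random $n_0$. So only finitely many $\mathcal{U}_n$ occur. Since $\eps$ is arbitrary, $[\rho_t]_1\to0$ almost surely.

Because $|\rho_t|\le M^2\in L^1(X)$, it follows that $\int h\rho_t\to0$ for all $h\in L^\infty(X)$. A countable family of our data $\rho_0$ spans a dense subspace of the mean-zero functions in $L^1(X)$. So, on one event of probability one, the convergence holds for all mean-zero $L^1$ data. Applying it to the difference of a probability density and $|\psi|^2$ gives \eqref{eq:relax}.

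\emph{Step 4: the $H$-function.} Now let $\rho_0$ be a probability density as in \eqref{eq:Htozero}. Put $a_i=\int_{C_i}\rho_t$ and $b_i=\int_{C_i}|\psi_t|^2$. By \eqref{eq:relax}, $(a_i-b_i)_i\to0$ weakly in $\ell^1$. By Schur's theorem, $\delta_t:=\sum_i|a_i-b_i|\to0$.

Let $\chi(s)=s\log s-s+1\ge0$, so that $\overline H(t)=\sum_ib_i\chi(a_i/b_i)$. Since $\chi(s)\le|s-1|$ on $[0,2]$, the cells with $a_i\le2b_i$ contribute at most $\delta_t$. The union $U_t$ of the other cells satisfies $\mu_{\psi_t}(U_t)\le\delta_t$. By Jensen's inequality,
\[
0\le\overline H(t)\le\delta_t+\int_{U_t}\chi\big(\rho_t/|\psi_t|^2\big)\,\dif\mu_{\psi_t}.
\]
The law of the integrand under $\mu_{\psi_t}$ does not depend on $t$ and has finite mean. So the right side tends to zero.
\end{proof}

It remains to prove the two complementary results. The first uses the classical scaling transformation for the time-dependent oscillator; see \cite{LR69}.

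\begin{proof}[Proof of Corollary~\ref{cor:potential}]
In \eqref{eq:noise}, take $p=2$, $T_n$ uniform on $(0,1)$, and $\eta_n=\pm\delta\eta$ with fair signs, where $\eta\in\mathcal{C}^\infty_{\mathrm c}((0,1))$ has nonzero integral. Then $N$ is smooth, and $N-1$, $\dot N$ and $\ddot N$ are uniformly $O(\delta)$. Define
\[
b=N^{-1/2},\qquad\omega=(b^{-4}-\ddot b/b)^{1/2},
\]
so that $|\omega-1|\le\eps$ if $\delta$ is small. By Fubini's theorem, almost every realization of $N$ satisfies the conclusion of Theorem~\ref{thm:main} for almost every $\psi_0$. Fix such a realization.

If $\psi_t$ solves \eqref{eq:schr}, then differentiation shows that
\[
\Psi_t(x_1,x_2)=b^{-1/2}\exp\Big\{\frac{\ii\dot b\,x_1^2}{2b}\Big\}\psi_t(x_1/b,x_2)
\]
solves the Schr\"odinger equation for \eqref{eq:modulated}, with $\Psi_0=\psi_0$. The trajectories of $\Im(\nabla\Psi_t/\Psi_t)$ are $(b(t)q_1(t),q_2(t))$, where $q$ solves \eqref{eq:guide}. So we need \eqref{eq:relax} with $h(b(t)x_1,x_2)$ in place of $h$.

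Since $b$ stays in a compact subset of $(0,\infty)$, these test functions form a precompact set in $L^1(M^2\dif x)$. This gives the claim when $\rho_0/|\psi_0|^2$ is bounded, and then in general by approximation in $L^1$. Step~4 above applies without change.
\end{proof}

The second is an application of Moser's twist theorem near a vortex. The area-preserving dynamics near Bohmian vortices was studied in \cite{WP05}.

\begin{proof}[Proof of Proposition~\ref{prop:kam}]
When $N\equiv1$, every solution of \eqref{eq:schr} is $4\pi$-periodic. With $\zeta$ as in Remark~\ref{rem:rich}, the stationary state $\psi_*=(\phi_{(1,0)}+\ii\phi_{(0,1)})/\sqrt2$ is a multiple of $\phi_{(0,0)}\,(\zeta(x_1)+\ii\zeta(x_2))$. Its velocity field is
\[
\frac{\big(-\zeta'(x_1)\zeta(x_2),\ \zeta(x_1)\zeta'(x_2)\big)}{\zeta(x_1)^2+\zeta(x_2)^2}.
\]
For both the box and the oscillator, $(\log\phi_{j,0})'=-\zeta/\zeta'$, so this field is tangent to the level curves of $\phi_{(0,0)}$. Near the center of $X$ these curves are closed, and their periods tend to zero as they shrink. The period is therefore not constant. On some annulus, the time-$4\pi$ map thus has the form $(\vartheta,J)\mapsto(\vartheta+\alpha(J),J)$ in smooth coordinates, with $\alpha'\ne0$.

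For $\psi_0$ near $\psi_*$, the time-$4\pi$ map is $\mathcal{C}^\infty$-close to this twist map on a smaller annulus. By \eqref{eq:continuity}, a closed curve carried by the flow encloses a constant Born mass. Hence each curve that is a graph over $\vartheta$ meets its image. Moser's theorem \cite{Mos62} states that a map with this intersection property, if sufficiently close to a twist map in $\mathcal{C}^\infty$, has an invariant curve winding around the annulus. Trajectories cannot cross the moving curve. So if $\rho_0$ is the normalized restriction of $|\psi_0|^2$ to its interior, then $\rho_{4\pi n}=\rho_0\ne|\psi_{4\pi n}|^2$ for all $n$, and \eqref{eq:relax} fails.
\end{proof}

\end{document}
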